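# Local limit theorem and exact convergence rate for the geodesic in directed last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the location of the geodesic in exponential last passage percolation, jointly with the passage times on its two sides. Liu found the weak limit of this law. We determine the exact order of the total variation distance to the limit, uniformly over all rectangles, all cuts and all positions along the geodesic. We also expand the joint density to all orders.

## 1 Introduction

Geodesics of solvable last passage models converge to those of the directed landscape [DOV22, DV21]. For exponential weights, Liu [Liu22] computed the joint law of the point where the geodesic crosses a lattice path and of the passage times before and after that point. He proved that this law converges weakly to one with an explicit density $\mathrm p$, when the aspect ratio of the rectangle and the relative position of the crossing are fixed [Liu22, Theorem 1.3]. His quantitative estimate [Liu22, Proposition 3.1] has error $O(N^{-1/3}(\log N)^5)$ after normalization, and requires the scaled location to be bounded and the scaled passage times to be bounded below.

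Later work treats tails of the location [AB24, Spi25], the law under upper tail conditioning [LMT25], and weak convergence in thin rectangles [MZ25]. For the passage time alone, sharp rates and expansions are known [EK06, Bor24]. We know of no such result for the geodesic.

Here we strengthen Liu's limit theorem to convergence in total variation, with matching upper and lower bounds on the rate (Theorem 1.1). There is no condition on the aspect ratio, and the crossing may approach an endpoint. The result rests on a local limit theorem with an expansion to all orders (Theorem 1.4).

We first describe the model. The sites of $\{1,\dots,M\}\times\{1,\dots,N\}$ carry independent exponential weights of mean one. Let $L_{\mathbf p}(\mathbf q)$ be the largest weight of an up/right path from $\mathbf p$ to $\mathbf q$, both ends included. Let $\mathcal G$ be the maximizing path from $(1,1)$ to $(M,N)$.

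Define $a,b>0$ by $a^2(a+b)=1/M$ and $b^2(a+b)=1/N$, so that $(a+b)^3=(M^{-1/2}+N^{-1/2})^2$. A point $(m,n)\in\mathbb R^2$ has *scaled coordinates*
$$t=ab(am+bn),\quad x=b^2n-a^2m;\qquad\text{thus}\quad m=\frac{t-ax}{a^2(a+b)},\quad n=\frac{t+bx}{b^2(a+b)}.\tag{1.1}$$
The corner $(M,N)$ has $(t,x)=(1,0)$.

Identify the site $(i,j)$ with the square $[i-1,i]\times[j-1,j]$. An edge $e=(\mathbf r,\mathbf r')$ is *horizontal* if $\mathbf r'-\mathbf r=(1,0)$ and *vertical* if $\mathbf r'-\mathbf r=(0,1)$. Let $\bar e$ be the common side of its two squares, let $(m_1,n_1)$ be the midpoint of $\bar e$, and put $(m_2,n_2)=(M-m_1,N-n_1)$. The coordinates of $e$ are the scaled coordinates of $(m_1,n_1)$. With $d(m,n)=(\sqrt m+\sqrt n)^2$, set
$$S_1=\frac{ab}{a+b}\big(L_{(1,1)}(\mathbf r)-d(m_1,n_1)\big),\qquad S_2=\frac{ab}{a+b}\big(L_{\mathbf r'}(M,N)-d(m_2,n_2)\big).$$
In Liu's regime this is his scaling, up to shifts that vanish in the limit. Throughout, $c$ and $C$ are positive absolute constants which may change from line to line.

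### 1.1 Convergence in total variation

A *cut* is the set of edges of the rectangle that leave a set of sites which is closed under moving down or left, contains $(1,1)$, and omits $(M,N)$. Its segments $\bar e$ form an up/left path. This path meets the diagonal $x=0$ at one point, whose $t$-coordinate $\gamma\in(0,1)$ is the *level* of the cut.

Let $I_e$ be the range of $x$ on $\bar e$. It has length $b^2$ for a horizontal edge and $a^2$ for a vertical one, and the intervals of a cut tile an interval. The geodesic uses exactly one edge $e$ of the cut. Take $S_1,S_2$ at that edge and let $X$ be an independently chosen uniform point of $I_e$. Note that $X$ determines $e$.

**Theorem 1.1.** *For all $M,N$ and every cut, with level $\gamma$ and $n_*=\gamma(1-\gamma)\min(M,N)$,*
$$d_{\rm TV}\big(\mathrm{Law}(S_1,S_2,X),\ \mathrm p(\,\cdot\,;\gamma)\big)\le C\,n_*^{-1/3}.$$
*If $n_*\ge C$, this distance is also at least $c\,n_*^{-1/3}$.*

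The density $\mathrm p$ is recalled in Section 1.3. Near an endpoint we get a further limit law.

**Corollary 1.2.** *There is a probability density $\mathrm p_*$ on $\mathbb R^3$ such that, for every cut with $\gamma\le1/2$, the law of $(\gamma^{-1/3}S_1,S_2,\gamma^{-2/3}X)$ is within $C(n_*^{-1/3}+\gamma^{1/3})$ of $\mathrm p_*$ in total variation.*

**Remark 1.3.** The exponent $1/3$ is not caused by our centering. Take $M=N$ and an antidiagonal cut with $\gamma\le 1/2$ and $n_*\ge C$. We show that the lower bound then holds with $\mathrm p$ replaced by any density $\tilde{\mathrm p}$ satisfying $\gamma^{2/3}\|\partial_x\tilde{\mathrm p}\|_{L^1}\le c\,n_*^{1/3}$.

These statements are proved in Section 4.

### 1.2 Expansion of the joint density

Let $q_e(s_1,s_2)$ be the density of $(S_1,S_2)$ on the event $\{e\in\mathcal G\}$, in its version continuous at positive passage times. If $e$ has coordinates $(\gamma,x)$, introduce the *local variables*
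$$\lambda=\gamma^{1/3},\quad \alpha=\frac a\lambda,\quad\beta=\frac b\lambda,\quad y=\frac x{\lambda^2},\quad\sigma_1=\frac{s_1}\lambda,\quad\sigma_2=s_2,\tag{1.2}$$
and put
$$\varepsilon=\alpha+\beta\asymp(\gamma\min(M,N))^{-1/3},\qquad R=2+|y|^3+|\sigma_1|^{3/2}+|\sigma_2|^{3/2}.$$
Section 1.3 defines functions $\mathrm p_{ij}(s_1,s_2,x;\gamma)$ with $\mathrm p_{00}=\mathrm p$. We write $\bar{\mathrm p}_{ij}=\lambda^{3+i+j}\mathrm p_{ij}$, viewed as a function of $(\lambda,y,\sigma_1,\sigma_2)$.

**Theorem 1.4.** *For $0<\gamma\le2/3$, each $\bar{\mathrm p}_{ij}$ is smooth, and it and each of its partial derivatives are bounded by a constant times $e^{-cR}$. Moreover, there is $\varepsilon_0>0$ such that for every horizontal edge with $\gamma\le 2/3$ and $\varepsilon\le\varepsilon_0$, every $J\ge1$, and $R\le\varepsilon^{-1/60}$,*
$$\Big|\,b^{-2}q_e(s_1,s_2)-\sum_{i+j<J}a^ib^j\,\mathrm p_{ij}(s_1,s_2,x;\gamma)\Big|\le C_J\,\gamma^{-1}\varepsilon^Je^{-cR}.\tag{1.3}$$
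*Here $C_J$ depends only on $J$. For a vertical edge, replace $(a,b)$ by $(-b,-a)$ on the left.*

Rotating the rectangle by $180^\circ$ covers $\gamma>2/3$. The exponent $1/60$ is not optimized. The error in (1.3) is additive, and we do not obtain relative asymptotics far in the tails.

The passage times can now be integrated out. This gives the asymptotics of the probability discussed in [Liu22, Remark 1.2]. Let $\varrho_{ij}(x;\gamma)=\iint\mathrm p_{ij}\,ds_1ds_2$.

**Corollary 1.5.** *For a horizontal edge with $\gamma\le2/3$, $\varepsilon\le\varepsilon_0$ and $|y|\le\varepsilon^{-1/200}$,*
$$\Big|\,\mathbb P(e\in\mathcal G)-b^2\sum_{i+j<J}a^ib^j\varrho_{ij}(x;\gamma)\Big|\le C_J\,\varepsilon^{J+2}e^{-c|y|^3},$$
*and likewise for a vertical edge. In particular, for $M=N$,*
$$\mathbb P\big((\lfloor N/2\rfloor,\lfloor N/2\rfloor)\in\mathcal G\big)=2^{1/3}\varrho_{00}(0;\tfrac12)\,N^{-2/3}+O(N^{-4/3}).$$

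For the exponent $2/3$ in this midpoint problem, see [BHS18].

### 1.3 The functions $\mathrm p_{ij}$

For $\ell=1,2$, let $\xi^{(\ell)},\eta^{(\ell)}\in\mathbb C^{k_\ell}$. We call their coordinates the variables of level $\ell$. Put $\Delta(W)=\prod_{i<j}(w_j-w_i)$, $\Delta(W;W')=\prod_{i,j}(w_i-w'_j)$, and
$$\mathcal C=\prod_{\ell=1}^2\frac{\Delta(\xi^{(\ell)})^2\Delta(\eta^{(\ell)})^2}{\Delta(\xi^{(\ell)};\eta^{(\ell)})^2}\cdot\frac{\Delta(\xi^{(1)};\eta^{(2)})\Delta(\eta^{(1)};\xi^{(2)})}{\Delta(\xi^{(1)};\xi^{(2)})\Delta(\eta^{(1)};\eta^{(2)})}.$$
Let $\Gamma_{\rm L,in},\Gamma_{\rm L},\Gamma_{\rm L,out}$ be disjoint contours in the left half plane, listed from left to right, running from $e^{-2\pi \mathrm i/3}\infty$ to $e^{2\pi \mathrm i/3}\infty$. Let $\Gamma_{\rm R,in},\Gamma_{\rm R},\Gamma_{\rm R,out}$ be their images under $\zeta\mapsto-\zeta$, which run downward. For a function $\Phi$ of the variables, define
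$$\langle\Phi\rangle=\oint_0\frac{dz}{2\pi \mathrm i(1-z)^2}\sum_{k_1,k_2\ge1}\frac{(1-1/z)^{k_1}(1-z)^{k_2}}{(k_1!\,k_2!)^2}\int\mathcal C\,\Phi\,\prod\frac{d\zeta}{2\pi \mathrm i}.\tag{1.4}$$
Each $\xi^{(2)}_i$ is integrated over $\Gamma_{\rm L}$, and each $\xi^{(1)}_i$ by $\frac1{1-z}\int_{\Gamma_{\rm L,in}}-\frac z{1-z}\int_{\Gamma_{\rm L,out}}$. The $\eta$ variables use the right contours in the same way.

Write $\sum_\pm$ for the sum over all variables, with sign $+$ on $\xi^{(1)},\eta^{(2)}$ and sign $-$ on $\eta^{(1)},\xi^{(2)}$. Put $P_j=\sum_\pm\zeta^j$, $\Lambda=-\sum_\pm\log(1-b\zeta)$, and
$$H_b=b^{-4}\Big(b^2P_1^2\cosh\tfrac\Lambda2-(2bP_1-b^2P_2)\sinh\tfrac\Lambda2\Big)=\frac{P_1^4}{12}+\frac{P_2^2}4-\frac{P_1P_3}3+O(b).$$
The expansion follows from $\Lambda=\sum_j b^jP_j/j$. Next let
$$g(\zeta;a,b,t,x,h)=h\zeta-\int_0^\zeta\frac{tu^2+xu}{(1+au)(1-bu)}\,du.$$
With $(t_1,x_1)=(\gamma,x)$ and $(t_2,x_2)=(1-\gamma,-x)$, define
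$$h_\ell=s_\ell-\frac{x_\ell^2}{(\sqrt{t_\ell-ax_\ell}+\sqrt{t_\ell+bx_\ell})^2},\qquad g_\ell=g(\,\cdot\,;a,b,t_\ell,x_\ell,h_\ell),$$
$$\Phi_{a,b}=H_b\,\exp\sum_{\ell,i}\big(g_\ell(\xi_i^{(\ell)})-g_\ell(\eta_i^{(\ell)})\big).$$
Finally, with $[a^ib^j]$ denoting the Taylor coefficient at $a=b=0$,
$$\mathrm p_{ij}=\big\langle[a^ib^j]\,\Phi_{a,b}\big\rangle.\tag{1.5}$$

The function $\mathrm p=\mathrm p_{00}$ is Liu's density; our orientation absorbs his sign $(-1)^{k_1+k_2}$. By [Liu22, Corollary 1.4 and Remark 1.6], it is a probability density, is even in $x$, and is unchanged under $(s_1,s_2,\gamma)\mapsto(s_2,s_1,1-\gamma)$. The other $\mathrm p_{ij}$ differ from it only in the polynomial factor of the integrand. The substitution $(\xi,\eta,a,b,x)\mapsto-(\eta,\xi,a,b,x)$ preserves $\mathcal C\,\Phi_{a,b}$, so
$$\mathrm p_{ij}(s_1,s_2,-x;\gamma)=(-1)^{i+j}\mathrm p_{ij}(s_1,s_2,x;\gamma).\tag{1.6}$$

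## 2 Finite time formulas and holomorphic approximation

### 2.1 Outline of the proof

Termwise bounds on Liu's series grow rapidly in the lower tail, where the density itself is small. We therefore proceed in two steps. In this section we approximate the density by a holomorphic function of all its parameters, with a crude bound. In Section 3 we show that this function is small at lattice values of the parameters, and use the Markov brothers' inequality to bound its derivatives. This use of Markov's inequality is borrowed from the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [CGTH24] in random matrix theory.

Write $v=(\alpha,\beta,\lambda,y,\sigma_1,\sigma_2)$. Call $v$ *admissible* if it arises through (1.2) from a horizontal edge of some rectangle. For a large integer $\rho$, let
$$\Omega_\rho=\{(\lambda,y,\sigma_1,\sigma_2):\ 0\le\lambda\le\tfrac9{10},\ |y|\le\tfrac\rho{10},\ |\sigma_1|,|\sigma_2|\le9\rho^2\}.$$
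Let $\mathcal U(\delta)\subset\mathbb C^6$ be the $\delta$-neighborhood of $\{(0,0)\}\times\Omega_\rho$ in the maximum norm, and put $\mathcal U_K=\mathcal U((2K)^{-5})$.

**Proposition 2.1.** *Let $\rho\ge C$. For integers $K\ge\rho^5$ there are holomorphic functions $F_K$ on $\mathcal U_K$ with the following properties.*

(a) *$|F_K|\le e^{\rho^{10}}$ on $\mathcal U_K$, and $|F_{K+1}-F_K|\le e^{-K}$ on $\mathcal U_{K+1}$.*

(b) *$|\gamma b^{-2}q_e-F_K(v)|\le e^{-K}$ for admissible $v\in\mathcal U_K$ with $(\lambda,y,\sigma_1,\sigma_2)\in\Omega_\rho$.*

(c) *$[\alpha^i\beta^j]F_K\to\bar{\mathrm p}_{ij}$ on $\Omega_\rho\cap\{\lambda>0\}$ as $K\to\infty$.*

### 2.2 Rewriting the finite time formula

Let $e=((m,n),(m+1,n))$. Theorem 1.1 of [Liu22] gives the density at $(L_1,L_2)\in(0,\infty)^2$ of the two unscaled passage times on $\{e\in\mathcal G\}$. It is the expression (1.4), in variables $w$, with the following data.

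- The left contours are nested counterclockwise loops around $-1$, with "in" innermost. The right contours are such loops around $0$. The two families enclose disjoint regions.
- The function $\Phi$ is $H\prod_{\ell,i}f_\ell(\xi^{(\ell)}_i)/f_\ell(\eta^{(\ell)}_i)$, where, with $W_j=\sum_\pm w^j$,
$$f_1(w)=\frac{w^ne^{L_1w}}{(w+1)^m},\qquad f_2(w)=\frac{w^{N-n}e^{L_2w}}{(w+1)^{M-m}},\qquad H=\frac{W_1^2-W_2}2+\frac{W_1^2+W_2}2\prod w^{\mp1}.$$

Substitute $w=-\frac a{a+b}(1-b\zeta)$, so that $w+1=\frac b{a+b}(1+a\zeta)$. The form $\mathcal C\prod d\zeta$ is invariant under affine maps. Whenever $(m',n')$ and $(t,x)$ are related by (1.1), partial fractions and a direct computation give
$$g(\zeta;a,b,t,x,h)=-m'\log(1+a\zeta)+n'\log(1-b\zeta)+\Big(\frac t{ab}+h\Big)\zeta,\tag{2.1}$$
$$\frac{ab}{a+b}\,d(m',n')=\frac t{ab}-\frac{x^2}{(\sqrt{t-ax}+\sqrt{t+bx})^2}.$$
All logarithms are principal. Since $n=n_1+\frac12$ and $N-n=n_2-\frac12$, the product of the $f_\ell$ equals $e^{-\Lambda/2}$ times the exponential in $\Phi_{a,b}$. Also $\prod w^{\mp1}=e^\Lambda$, which gives $He^{-\Lambda/2}=\big(\frac{ab}{a+b}\big)^2b^2H_b$. Hence
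$$q_e=b^2\langle\Phi_{a,b}\rangle,$$
where the contours are now loops around $-1/a$ and $1/b$.

For small $\gamma$ the two levels live on different scales. To separate them, write
$$\frac1{1-z}\int_{\rm in}-\frac z{1-z}\int_{\rm out}=\int_{\rm in}+\Big(1-\frac1z\Big)^{-1}\Big(\int_{\rm out}-\int_{\rm in}\Big).$$
The last difference is a sum of residues at the level 2 variables on the same side. So each level 1 variable either stays on its inner contour, and is called *free*, or *merges* with a level 2 variable. The factors $\Delta^2$ prevent two variables from merging with the same one.

Let $l,l'$ count the free $\xi$ and $\eta$ variables, and put $k=k_2$. Let $I,I'\subset\{1,\dots,k\}$ index the merged $\xi^{(2)}$ and $\eta^{(2)}$, so that $k_1=l+|I|=l'+|I'|$. By symmetry, the factor $(k_1!\,k!)^{-2}$ becomes $(l!\,l'!\,k!^2)^{-1}$. The $z$-integral becomes
$$\oint_0\frac{dz}{2\pi \mathrm i}(1-z)^{k-2}(1-1/z)^{\,l-|I'|}.\tag{2.2}$$
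It vanishes unless $l,l'\ge1$, because $l-|I'|=l'-|I|$. In particular we may include $k_1=0$. There remain $\nu=l+l'+2k$ integration variables.

Put $\varphi_a(\omega)=(e^{a\omega}-1)/a$ and fix $\mu\in[2,3]$. The freedom in $\mu$ is used only in Section 4.3. We choose concentric circles, each traversed once as a real parameter $\theta$ runs over an interval centered at $0$:
$$\begin{aligned}\text{free:}&\quad \lambda\xi=\varphi_\alpha(-\mu\rho+\mathrm i\theta),&\lambda\eta&=-\varphi_\beta(-\mu\rho+\mathrm i\theta);\\ \text{level 2:}&\quad \xi=\varphi_a(-\rho+\mathrm i\theta),&\eta&=-\varphi_b(-\rho+\mathrm i\theta).\end{aligned}$$
For $\theta\in\mathbb R^\nu$, let $\Psi_{I,I'}(v,\theta)$ be the product of four factors:

1. the number (2.2);
2. the residue of $\mathcal C$, times $\prod\frac1{2\pi \mathrm i}\frac{d\zeta}{d\theta}$;
3. $\lambda^4H_b$, which is $H_\beta$ evaluated at the points $\lambda\zeta$;
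4. the exponential in $\Phi_{a,b}$.

In the last factor, the exponents of a free, an unmerged level 2, and a merged variable are respectively
$$\pm g(\lambda\zeta;\alpha,\beta,1,y,h_1/\lambda),\qquad\pm g_2(\zeta),\qquad\pm g(\zeta;a,b,1,0,h_1+h_2).\tag{2.3}$$
Here $h_1/\lambda$ depends only on $\alpha,\beta,y,\sigma_1$. Put $\Psi=\sum_{I,I'}\Psi_{I,I'}$. Subject to the absolute convergence proved below,
$$\gamma b^{-2}q_e=\sum_{l,l'\ge0,\ k\ge1}\frac1{l!\,l'!\,k!^2}\int\frac{\Psi}{\lambda}\,d\theta.\tag{2.4}$$

Let $T=\rho+\max_i|\theta_i|$. We estimate $\Psi$ in three cases.

- **(A)** $v\in\mathcal U(T^{-5})$.
- **(B)** $0<\alpha,\beta\le\rho^{-5}$, $(\lambda,y,\sigma_1,\sigma_2)\in\Omega_\rho$, $\lambda>0$, and $\theta$ lies in the range of integration.
- **(B′)** The data are as in (B), but $\lambda$ is replaced by any complex number with $|\lambda|<T^{-5}$.

**Lemma 2.2.** *In all three cases,*
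$$|\Psi_{I,I'}|\le\exp\big(C\rho^3\nu-c\nu^{3/2}-3|\theta|^2\big),$$
*where $|\theta|$ is the Euclidean norm. The function $\Psi_{I,I'}$ is holomorphic in $v$ in case (A), and in $\lambda$ in case (B′).*

**Lemma 2.3.** *In cases (A) and (B′), $\Psi$ vanishes at $\lambda=0$.*

*Proof of Proposition 2.1, assuming the lemmas.* There are at most $4^k$ pairs $(I,I')$. If $|\lambda|<T^{-5}$, apply the Schwarz lemma in $\lambda$. Otherwise use $|\lambda|^{-1}\le T^5$. In cases (A) and (B) this gives
$$|\Psi/\lambda|\le\exp\big(C\rho^3\nu-c\nu^{3/2}-2|\theta|^2\big).\tag{2.5}$$

Define $F_K$ by the right side of (2.4), with $\theta$ restricted to $[-K,K]^\nu$. There $T\le2K$, so case (A) applies on $\mathcal U_K$. Summing (2.5) gives $|F_K|\le e^{C\rho^9}$. The region where some $|\theta_i|>K$ contributes at most $e^{C\rho^9-K^2}\le e^{-K}$. This proves (a) and (b).

By Cauchy's estimate on polydiscs of radius comparable to $T^{-5}$, a derivative in $v$ costs only a power of $T$ in (2.5) and in Lemma 2.2. Dominated convergence gives
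$$\lim_{K\to\infty}[\alpha^i\beta^j]F_K=\sum_{l,l',k}\frac1{l!\,l'!\,k!^2}\int_{\mathbb R^\nu}[\alpha^i\beta^j]\frac\Psi\lambda\,d\theta\qquad\text{on }\Omega_\rho,\tag{2.6}$$
and this series may be differentiated term by term.

To identify it, fix $\lambda>0$ and one term $(l,l',k,I,I')$. For $|\alpha|,|\beta|<(2K)^{-5}$, the arcs in $F_K$ are within $O(K^{-3})$ of vertical segments. The estimates of Section 2.3 persist between them, so replacing the arcs by the segments changes the term by $O(e^{-K^2})$. By Cauchy's estimate, this does not affect the limit of a Taylor coefficient.

Each term of (2.6) is therefore the integral of the corresponding coefficient of the integrand over fixed vertical lines. These lines can be bent into contours of the type in Section 1.3, the free ones first, since the integrand has Gaussian decay in the regions swept out. Undoing the residue expansion gives (1.5), multiplied by $\lambda^{3+i+j}$. This proves (c). ∎

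### 2.3 Proof of Lemma 2.2

The number (2.2) is at most $C^\nu$, as one sees on $|z|=1/2$. We treat the other factors in turn.

**The exponential.** We claim that each variable contributes at most $\exp(C\rho^3-5\theta^2)$. Since $-g(-\zeta;a,b,t,x,h)=g(\zeta;b,a,t,-x,h)$, it suffices to treat $\xi$ variables. By (2.3) we must bound $\operatorname{Re}g(\xi;a,b,t,x,h)$ at $\xi=\varphi_a(\omega)$, where $\omega=-\rho'+\mathrm i\theta$ and $\rho\le\rho'\le3\rho$. For a free variable, $(a,b)$ stands here for $(\alpha,\beta)$. At real parameter values we have $\frac14\le t\le1$, $|x|\le\rho/10$ and $|h|\le C\rho^2$.

Consider case (A), or a level 2 variable in case (B′). Taylor expansion gives
$$g(\xi)=-\tfrac t3\omega^3-\tfrac x2\omega^2+h\omega+O(1),\tag{2.7}$$
with $t,x,h$ replaced by the nearby real values. The real part is at most $C\rho^3-(t\rho'-x/2)\theta^2\le C\rho^3-\rho\theta^2/5$.

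In the remaining cases $a,b>0$ and $|a\theta|\le\pi$. Put $\xi_0=\varphi_a(-\rho')$ and
$$u=\xi_0-\operatorname{Re}\xi=e^{-a\rho'}(1-\cos a\theta)/a\ge a\theta^2/6.$$
On the circle, $|1+a\xi|$ is constant and $|1-b\xi|^2=(1-b\xi_0)^2+2b(a+b)u/a$. By (2.1) and $\log(1+s)\le s$,
$$\operatorname{Re}g(\xi)-g(\xi_0)\le\frac ua\Big(\frac{x+2t\xi_0-tb\xi_0^2}{(1-b\xi_0)^2}-ah\Big)\le-\frac{\rho\theta^2}{18}.$$
Since $g(\xi_0)\le C\rho^3$, the claim follows. No condition on $a/b$ was used.

**The factor $H_\beta$.** Its arguments $\hat\zeta_i=\lambda\zeta_i$ satisfy $|\hat\zeta_i|\le6(\rho+|\theta_i|)$ and $|1-\beta\hat\zeta_i|\ge\frac12$. Put $W=6\nu T$. For fixed arguments, $H_\beta$ is holomorphic in $|\beta|\le1/(2W)$, and $|\beta^4H_\beta|\le C$ there. The maximum principle gives $|H_\beta|\le CW^4$ on that disc. Outside it we use $|\beta|^{-1}\le2W$ in the definition. In either case
$$|H_\beta|\le CW^6\prod_i(2+|\hat\zeta_i|)\le(C\rho)^{C\nu}e^{|\theta|^2}.$$

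**The factor $\mathcal C$.** As in [Liu22, Section 3.1], $\mathcal C=\pm B_1B_2B_3$ with three Cauchy determinants. For $\ell=1,2$, the determinant $B_\ell$ has rows $\xi^{(\ell)}$ and columns $\eta^{(\ell)}$. The determinant $B_3$ has rows $(\xi^{(1)},\eta^{(2)})$ and columns $(\eta^{(1)},\xi^{(2)})$. Each merge deletes one row and one column of $B_3$. Afterward, every integration variable occurs in exactly two of the three determinants.

A free variable has a factor $\lambda^{-1}$ in its Jacobian. Put $\lambda^{-1/2}$ into each of the two rows or columns where it occurs. Up to sign, the entries become
$$\frac1{\hat\zeta-\hat\zeta'}\ \ (\text{both free}),\qquad\frac{\sqrt\lambda}{\hat\zeta-\lambda\zeta'}\ \ (\text{one free}),\qquad\frac1{\zeta-\zeta'}\ \ (\text{neither free}).$$
All denominators have modulus at least $\rho$. This follows by comparing real parts, except for the middle type in case (B) with both variables on the same side. Those two points lie on concentric circles. On the left, the radii differ by $(e^{-\alpha\lambda\rho}-e^{-\alpha\mu\rho})/\alpha\ge\rho$, and the right side is the same with $\beta$. The product of the determinants is thus bounded near $\lambda=0$, and it is single valued. This proves the holomorphy statements.

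Suppose that $r$ of the free $\xi$ variables have parameters $\theta$ in one unit interval. The corresponding points $\hat\zeta_1,\dots,\hat\zeta_r$ are then within distance $2$ of each other. Newton's divided differences, applied as row operations in $B_1$, replace an entry $1/(\hat\zeta_j-w)$ by
$$\pm\prod_{i<j}(\hat\zeta_j-\hat\zeta_i)\Big/\prod_{i\le j}(\hat\zeta_i-w).$$
This has modulus at most $e^{-(j-1)}$. So Hadamard's bound $\nu^{\nu/2}$ improves by a factor $e^{-r(r-1)/2}$. The same holds for the $\xi^{(2)}$ variables in $B_2$.

Since $|l-l'|\le k$, one of these two families has $n\ge\nu/5$ members. If half of them have $|\theta_i|\ge n^{1/4}$, then $|\theta|^2\ge n^{3/2}/2$. Otherwise some unit interval contains $r\ge n^{3/4}/6$ of them. In both cases the product of the determinants is at most $C\nu^{3\nu/2}\exp(-c\nu^{3/2}+|\theta|^2)$. The remaining Jacobian factors are at most $1$. Multiplying the bounds proves the lemma. ∎

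### 2.4 Proof of Lemma 2.3

By continuity we may assume that the level 2 variables $\xi_i,\eta_i$ are distinct. Put
$$\chi(\zeta)=\prod_{i=1}^k\frac{\zeta-\eta_i}{\zeta-\xi_i},\qquad r_i=\operatorname*{Res}_{\xi_i}\chi,\qquad r'_i=\operatorname*{Res}_{\eta_i}\frac1\chi.$$
Then $\mathcal C=B_1^2B_2^2\prod_i\chi(\xi^{(1)}_i)/\chi(\eta_i^{(1)})$. A merge replaces a factor $\chi^{\pm1}$ by $r_i$ or $r_i'$. As $\lambda\to0$, the free variables are of order $1/\lambda$, and $\chi$ tends to $1$ at them. By the product formula for $B_1$, its square times the Jacobians of the free variables is of order
$$\lambda^{-[l(l-1)+l'(l'-1)-2ll'+2(l-l')(|I|-|I'|)+l+l']}=\lambda^{(l-l')^2}.$$
So only $l=l'$ needs attention.

In that case $|I|=|I'|=:j$. Let $E=(1/(\xi_i-\eta_{i'}))_{i,i'\le k}$. In the limit, $B_1^2$ factors into the squared Cauchy determinant of the free variables and $(\det E_{I,I'})^2$. At $\lambda=0$ the last two exponents in (2.3) coincide, and $H_\beta$ depends only on the free variables. Hence $\Psi_{I,I'}$ depends on $(I,I')$ only through (2.2) and $(\det E_{I,I'})^2\prod_Ir_i\prod_{I'}r'_i$.

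The residues of $1/\big(\chi(\zeta)(\zeta-\xi_i)(\zeta-\xi_{i'})\big)$ sum to zero. This says that $\operatorname{diag}(r)\,E\operatorname{diag}(r')\,E^{\mathsf T}=-\mathrm{Id}$. By Cauchy–Binet,
$$\sum_{|I|=|I'|=j}(\det E_{I,I'})^2\prod_Ir_i\prod_{I'}r'_i=(-1)^j\binom kj.$$
Now $\sum_j(-1)^j\binom kj(1-1/z)^{-j}=(1-z)^{-k}$. So at $\lambda=0$, $\Psi$ is a multiple of
$$H_\beta(\text{free variables})\cdot\oint_0\frac{(1-1/z)^l}{(1-z)^2}\,dz.$$
The integral vanishes unless $l=1$. For $l=1$, put $A=1-\beta\hat\xi$ and $A'=1-\beta\hat\eta$. Then
$$2\sqrt A\sqrt{A'}\,\beta^4H_\beta=(A'-A)^2(A'+A)-(A'^2-A^2)(A'-A)=0.\qquad∎$$

## 3 Asymptotic analysis and proof of Theorem 1.4

We use two lemmas. The first is a rough tail bound. It loses a power of $N$ and covers only bounded aspect ratios, but both defects disappear in the application.

**Lemma 3.1.** *Suppose $\frac15\le M/N\le5$. Let $e$ be a horizontal edge with $\gamma\le\frac34$ and $(a+b)|x|\le\gamma/10$. For $1\le u\le(\gamma N)^{1/10}$, with $R$ evaluated at $(s_1,s_2)=(S_1,S_2)$,*
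$$\mathbb P(e\in\mathcal G,\ R\ge u)\le CN^4e^{-cu}.$$

**Lemma 3.2.** *Let $n\ge1$ be an integer, and let $F$ be holomorphic with $|F|\le e^n$ on $\{z\in\mathbb C^6:\|z\|_\infty\le20\}$. Suppose every point of $[0,1]^6$ is within $1/(24n^2)$ of a set $\mathcal E\subset[0,1]^6$ in the maximum norm. Then*
$$|F(z)|\le C\Big(\sup_{\mathcal E}|F|+e^{-n}\Big)\qquad\text{for }\|z\|_\infty\le n^{-2}.$$

*Proof of Theorem 1.4, assuming the lemmas.* Transposing the rectangle exchanges $a$ with $b$ and $x$ with $-x$. By (1.6), it therefore suffices to treat horizontal edges. Fix $v_0=(0,0,\lambda,y,\sigma_1,\sigma_2)$ with $0<\lambda^3\le2/3$, and let $R$ be its value there. Put $\rho=\lceil C_0R\rceil$ with a large absolute constant $C_0$, and put $K_0=\rho^5$.

**Step 1: $F_{K_0}$ is small near $v_0$.** Let $r=\rho^{-30}$, $\delta=\rho^{-21}$, and
$$v(z)=v_0+r\,(2z_1+z_2,\ z_1+2z_2,\ z_3,\ z_4,\ z_5,\ z_6).$$
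By Proposition 2.1(a), $F(z)=F_{K_0}(v(z))$ satisfies the first hypothesis of Lemma 3.2 with $n=\rho^{10}$. We construct $\mathcal E$.

Take $z\in[\delta,1-\delta]^6$. The coordinates of $v(z)$ satisfy $\alpha,\beta,\lambda\ge\rho^{-51}$, $\alpha,\beta\le3r$ and $\frac12\le\alpha/\beta\le2$. They determine the real numbers
$$M=\frac{\lambda^{-3}}{\alpha^2(\alpha+\beta)},\quad N=\frac{\lambda^{-3}}{\beta^2(\alpha+\beta)},\quad m_1=\frac{1-\alpha y}{\alpha^2(\alpha+\beta)},\quad n_1=\frac{1+\beta y}{\beta^2(\alpha+\beta)}.$$
Round $M,N,m_1$ and $n_1+\frac12$ to integers. This changes the four numbers, and hence $\alpha,\beta,\lambda$, by factors $1+O(\alpha^3)$. It changes $y=\beta^2n_1-\alpha^2m_1$ by $O(\alpha^2)$. So $z$ moves by $O(r)$, which is much less than $\delta$, and the new point is admissible.

Its edge satisfies the hypotheses of Lemma 3.1, with $N\le\rho^C$ and $\gamma N\ge c\rho^{90}$. Let $(z_5,z_6)$ range over the square of side $\delta$ centered at its present value. Apply Lemma 3.1 with $u=R-1$. The average of the nonnegative function $\gamma b^{-2}q_e$ over this square is then at most $\rho^Ce^{-cR}$. Choose a point where it is at most its average. By Proposition 2.1(b), $|F|\le\rho^Ce^{-cR}+e^{-K_0}$ there.

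The chosen points form a $2\delta$-dense subset of $[0,1]^6$, and $2\delta\le1/(24n^2)$. Powers of $\rho$ can be absorbed into $e^{-cR}$. Lemma 3.2 thus gives
$$|F_{K_0}(v)|\le Ce^{-cR}\qquad\text{for all complex }v\text{ with }\|v-v_0\|_\infty\le\rho^{-50}.\tag{3.1}$$
This neighborhood contains all ratios $\alpha/\beta$.

**Step 2: derivatives.** Write $F_K=F_{K_0}+\sum_{K_0\le j<K}(F_{j+1}-F_j)$. Apply Cauchy's estimate to each summand, using (3.1) and Proposition 2.1(a). For every partial derivative of order $J\ge0$ in the six variables,
$$|\partial^JF_K(v)|\le C_J\Big(\rho^{50J}e^{-cR}+\sum_{j\ge K_0}j^{5J}e^{-j}\Big)\le C_J'e^{-cR/2},\tag{3.2}$$
provided $\|v-v_0\|_\infty\le\frac12\min(\rho^{-50},(2K)^{-5})$. The same estimate shows that $[\alpha^i\beta^j]F_K$ converges uniformly on $\Omega_\rho$ together with each derivative, with error $O(e^{-K/2})$. By Proposition 2.1(c) and (3.2), the first assertion of the theorem follows.

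**Step 3: the expansion.** Suppose $(\alpha,\beta,\lambda,y,\sigma_1,\sigma_2)$ is admissible, with $\varepsilon\le\varepsilon_0$ and $R\le\varepsilon^{-1/60}$. Take $K=\lfloor\varepsilon^{-1/6}\rfloor$. If $\varepsilon_0$ is small, then $K\ge K_0$, and (3.2) holds on the segment from $v_0$ to this point. Taylor's theorem and Proposition 2.1(b) give
$$\Big|\gamma b^{-2}q_e-\sum_{i+j<J}\alpha^i\beta^j\,\bar{\mathrm p}_{ij}\Big|\le C_J\big(\varepsilon^Je^{-cR}+e^{-K/2}\big).$$
The last term is at most a constant times $\varepsilon^Je^{-R}$. This proves (1.3). ∎

### 3.1 Proof of Lemma 3.1

The passage time $L$ across a $k\times n$ rectangle, $k\ge n$, has the law of the largest eigenvalue of the Laguerre unitary ensemble [Joh00]. For $0<\delta\le1$ put $A=\min\{(kn)^{1/2}\delta,\ k^{3/4}n^{1/4}\delta^{3/2}\}$. By [LR10, Theorem 2],
$$\mathbb P\big(L\ge(1+\delta)d(k,n)\big)\le Ce^{-cA},\qquad\mathbb P\big(L\le(1-\delta)d(k,n)\big)\le Ce^{-cA^2}.$$
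For $1\le\delta\le5$ use the bound at $\delta=1$. For $\delta>5$ use $\mathbb P(L\ge s)\le4^{k+n}e^{-s/2}$, which follows from a union bound over paths. Together these give
$$\mathbb P\Big(|L-d(k,n)|\ge u^{2/3}k^{1/2}n^{-1/6}+u(k/n)^{1/2}\Big)\le Ce^{-cu},\qquad u\ge1.\tag{3.3}$$
Decreasing $k$ and $n$ by at most one changes $d$ by $O((k/n)^{1/2})$, so such shifts are harmless below.

Outside an event of probability $CN^4e^{-cu}$, the deviation in (3.3) occurs for no subrectangle. We show that then $e\in\mathcal G$ implies $R\le Cu$. Rescaling $u$ then proves the lemma. The two rectangles defining $S_1,S_2$ have bounded aspect ratios, so $|\sigma_1|,|\sigma_2|\le Cu^{2/3}$. For $y$ we use a standard curvature argument across scales; compare [BSS19].

For $\mathbf v=(v_1,v_2)$ put $|\mathbf v|=v_1+v_2$ and $\vartheta(\mathbf v)=v_2/|\mathbf v|$. Let $\vartheta_0=\vartheta(M,N)\in[\frac16,\frac56]$. Let $\mathbf v_k$ be the site of $\mathcal G$ with $|\mathbf v_k|=k$, and let $\mathbf v_{k_0}$ be the initial site of $e$. Then $k_0\asymp\gamma N$ and $|y|\le C(1+\psi)$, where
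$$\psi=\max_{k\ge k_0}k^{1/3}|\vartheta(\mathbf v_k)-\vartheta_0|.$$

Assume $\psi>0$ and let $k$ attain the maximum. Put $\mathbf v=\mathbf v_k$, $\mathbf v''=\mathbf v_{\min(2k,M+N)}$ and $\mathbf v'=\mathbf v''-\mathbf v$. Denote their slopes by $\vartheta,\vartheta'',\vartheta'$. Maximality gives $|\vartheta''-\vartheta_0|\le\frac45|\vartheta-\vartheta_0|$. The function $\vartheta\mapsto d(1-\vartheta,\vartheta)$ has second derivative at most $-4$, so
$$\mathcal D:=d(\mathbf v'')-d(\mathbf v)-d(\mathbf v')\ge2k(\vartheta-\vartheta'')^2+2|\mathbf v'|(\vartheta'-\vartheta'')^2\ge c\psi^2k^{1/3}.\tag{3.4}$$
Since $L_{(1,1)}(\mathbf v'')\le L_{(1,1)}(\mathbf v)+L_{\mathbf v}(\mathbf v'')$, the quantity $\mathcal D$ is at most the sum of the deviations of these three passage times.

Call a vector *thin* if its slope lies outside $[\frac1{21},\frac{20}{21}]$. If one of the three vectors is not thin, its deviation is at most $Cu^{2/3}k^{1/3}$. If it is thin, its length is at most $C\mathcal D$. Indeed, when $|\vartheta-\vartheta_0|\ge\frac1{20}$, (3.4) gives $\mathcal D\ge ck$. Otherwise only $\mathbf v'$ can be thin, and then $|\vartheta'-\vartheta''|\ge\frac1{20}$. So a thin vector has deviation at most $Cu\mathcal D^{1/2}$.

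It follows that $\mathcal D\le Cu^{2/3}k^{1/3}+Cu^2\le Cu^{2/3}k^{1/3}$. By (3.4), $\psi^3\le Cu$. ∎

### 3.2 Proof of Lemma 3.2

Let $P$ be the Taylor polynomial of $F$ at $0$ of total degree less than $n$. Cauchy's estimate on complex lines gives $|F-P|\le e^n\sum_{j\ge n}10^{-j}\le2e^{-n}$ for $\|z\|_\infty\le2$.

Write $\|\cdot\|$ for the supremum on $[0,1]^6$. The Markov brothers' inequality gives $\|\partial_iP\|\le2n^2\|P\|$. Hence $\|P\|\le\sup_{\mathcal E}|P|+\frac12\|P\|$. By iteration, every derivative of order $j$ is at most $(2n^2)^j\|P\|$ on the cube. Taylor's formula at $0$ then gives $|P(z)|\le e^{12}\|P\|$ for $\|z\|_\infty\le n^{-2}$. ∎

## 4 Proofs of Theorem 1.1 and the corollaries

By Theorem 1.4, the $\bar{\mathrm p}_{ij}$ and their derivatives extend continuously to $\lambda=0$. So does
$$\dot{\mathrm p}:=\gamma^2\partial_\gamma\mathrm p=\tfrac13\big(\lambda\partial_\lambda-2y\partial_y-\sigma_1\partial_{\sigma_1}-3\big)\bar{\mathrm p}_{00}.$$
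The lower bound needs the following lemma, proved in Section 4.3.

**Lemma 4.1.** *For $0\le\lambda\le2^{-1/3}$ and $1\le y\le2$, the functions $\bar{\mathrm p}_{10},\bar{\mathrm p}_{01},\dot{\mathrm p}$ of $(\sigma_1,\sigma_2)$ are linearly independent.*

### 4.1 Proof of Theorem 1.1 and Remark 1.3

By rotation and the symmetries of $\mathrm p$, assume $\gamma\le1/2$. Use the local variables (1.2) with $\gamma$ equal to the level of the cut. Then $\varepsilon\asymp n_*^{-1/3}$, and we may assume that $\varepsilon$ is small. Let $\bar q$ be the density of $(S_1/\lambda,S_2,X/\lambda^2)$. It equals $\gamma q_e/|I_e|$ when $x\in I_e$.

Along the path of the cut, $dt/dx$ is $a$ or $-b$, so $|t-\gamma|\le(a+b)|x|$. By (1.1), the path can reach the boundary of the rectangle only where $|y|\ge1/(2\varepsilon)$. Thus every point of the window $\mathcal W=\{R\le\frac14\varepsilon^{-1/60}\}$ has $x\in I_e$ for an edge $e$ of the cut. The coordinates $(t_e,x_e)$ of that edge satisfy
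$$|x_e-x|\le\lambda^2\varepsilon^2,\qquad\kappa:=t_e/\gamma-1=O(\varepsilon R).$$
Apply (1.3) to $e$ with $J=2$. Then expand around $(\gamma,x)$, using the derivative bounds in Theorem 1.4. On $\mathcal W$ we get
$$\bar q=\bar{\mathrm p}_{00}+\alpha'\bar{\mathrm p}_{10}+\beta'\bar{\mathrm p}_{01}+\kappa\,\dot{\mathrm p}+O(\varepsilon^2e^{-cR}).\tag{4.1}$$
Here $(\alpha',\beta')$ is $(\alpha,\beta)$ for a horizontal edge and $(-\beta,-\alpha)$ for a vertical one.

Both $\bar q$ and $\bar{\mathrm p}_{00}$ are probability densities. Therefore
$$d_{\rm TV}=\int(\bar{\mathrm p}_{00}-\bar q)_+\le\int_{\mathcal W}|\bar{\mathrm p}_{00}-\bar q|+\int_{\mathcal W^c}\bar{\mathrm p}_{00}\le C\varepsilon.$$

The three functions in Lemma 4.1 depend continuously on $(\lambda,y)$ in $L^1(d\sigma_1d\sigma_2)$. By compactness,
$$\iint|\alpha'\bar{\mathrm p}_{10}+\beta'\bar{\mathrm p}_{01}+\kappa\,\dot{\mathrm p}|\,d\sigma_1d\sigma_2\ge c\,(|\alpha'|+|\beta'|+|\kappa|)\tag{4.2}$$
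for all real coefficients and all $(\lambda,y)$ in that lemma. The coefficients in (4.1) do not depend on $\sigma_1,\sigma_2$, and the part of (4.2) outside $\mathcal W$ is $O(\varepsilon^2)$. Integrating over $1\le y\le2$ gives $d_{\rm TV}\ge c\varepsilon-C\varepsilon^2$. This proves the theorem.

In Remark 1.3 we have $\alpha=\beta$, the two types of edges alternate, and all have the same $t_e$. Let $\tau$ be translation by $\alpha^2$ in $y$. It reverses the sign of $(\alpha',\beta')$, so (4.1) and (4.2) give $\|\bar q-\tau\bar q\|_{L^1}\ge c\varepsilon$. The same translation moves $\tilde{\mathrm p}$ by at most $\alpha^2\gamma^{2/3}\|\partial_x\tilde{\mathrm p}\|_{L^1}$ in $L^1$. The remark follows from the triangle inequality. ∎

### 4.2 Proofs of Corollaries 1.2 and 1.5

Let $\mathrm p_*$ be $\bar{\mathrm p}_{00}$ at $\lambda=0$. Since $|\partial_\lambda\bar{\mathrm p}_{00}|\le Ce^{-cR}$, we have $\|\bar{\mathrm p}_{00}-\mathrm p_*\|_{L^1}\le C\lambda$. So $\mathrm p_*$ is a probability density, and Corollary 1.2 follows from Theorem 1.1.

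For Corollary 1.5, decrease $\varepsilon_0$ if necessary and integrate (1.3) over $\{R\le\varepsilon^{-1/60}\}$. Outside this set, $|\sigma_1|^{3/2}+|\sigma_2|^{3/2}\ge\frac12\varepsilon^{-1/60}$. The rectangles defining $S_1,S_2$ have sides comparable to $\gamma(M,N)$ and $(M,N)$. By (3.3), which holds for all aspect ratios, the omitted event has probability at most $C\exp(-c\varepsilon^{-1/60})$. The omitted integrals of the expansion terms obey the same bound, with a constant depending on $J$. This proves the first statement.

For the second, add the expansions with $J=2$ for the two edges leaving the site. They have $t=\frac12+O(1/N)$ and $x=\mp a^2/2$, where $a=b=(2N)^{-1/3}$. The first order terms cancel up to $O(a^4)$. ∎

### 4.3 Proof of Lemma 4.1

Fix $\lambda$, $y$ and real $(\alpha',\beta',\kappa)\ne0$. We show that $G=\alpha'\bar{\mathrm p}_{10}+\beta'\bar{\mathrm p}_{01}+\kappa\dot{\mathrm p}$ is nonzero at
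$$\sigma_1=\mu^2\rho^2,\qquad\sigma_2=t_2\rho^2,$$
for a suitable $\mu\in[2,3]$ and large $\rho$. Recall that $t_1=\gamma$ and $t_2=1-\gamma$.

**Reduction to one term.** We use the series (2.6), which also holds at $\lambda=0$ by continuity. At this point, (2.7) sharpens the bound on the exponential. A free variable contributes at most $\exp(-\frac23\mu^3\rho^3+C\rho^2-5\theta^2)$. A level 2 variable contributes at most $\exp(-\frac23t_2\rho^3+C\rho^2-5\theta^2)$; merging only adds $(\lambda^3/3-\lambda\mu^2)\rho^3\le0$ to this exponent.

The other factors in Section 2.3, the division by $\lambda$ and the derivatives cost at most $(C\rho)^{C\nu}e^{4|\theta|^2}$. By (2.2), every nonzero term has $l,l',k\ge1$. Hence all terms other than $l=l'=k=1$ contribute together
$$O\big(\exp(-\tfrac43(\mu^3+t_2)\rho^3-c\rho^3)\big).\tag{4.3}$$

**The main term.** It has $I=I'=\emptyset$, with one pair $\xi_\ell,\eta_\ell$ at each level. Multiplying out the definition of $H$ in Section 2.2 gives
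$$H_b=(\xi_1-\eta_1)(\xi_1-\xi_2)(\eta_2-\eta_1)(\eta_2-\xi_2)\prod_\zeta(1-b\zeta)^{-1/2},$$
and so
$$\mathcal CH_b=\frac{Q\prod_\zeta(1-b\zeta)^{-1/2}}{(\xi_1-\eta_1)(\xi_2-\eta_2)},\qquad Q=(\xi_1-\eta_2)(\eta_1-\xi_2).$$

First let $\lambda>0$. Put $c_\ell=-x_\ell/(2t_\ell)$ and $\omega=x/(2t_1t_2)$. Substitute $\xi_\ell=c_\ell+U_\ell-D_\ell$ and $\eta_\ell=c_\ell+U_\ell+D_\ell$, and shift the contours so that $U_\ell\in \mathrm i\mathbb R$ and $\operatorname{Re}D_\ell>0$. Then $Q=(U_1-U_2-\omega)^2-(D_1+D_2)^2$, and the exponent at $a=b=0$ is
$$\sum_\ell\big(2t_\ell D_\ell U_\ell^2+\tfrac23t_\ell D_\ell^3-2s_\ell D_\ell\big).$$
Up to a constant, the part of $g_\ell(c_\ell+\zeta)$ that is linear in $(a,b)$ equals $(a-b)\big(\frac14t_\ell\zeta^4-\frac16x_\ell\zeta^3-\frac12t_\ell c_\ell^2\zeta^2\big)$.

Now set $a=\lambda\alpha'$, $b=\lambda\beta'$ and $\kappa'=\kappa+(\alpha'-\beta')y/2$. Passing from $\bar{\mathrm p}_{00}$ to $G$ replaces $Q$ by
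$$\begin{aligned}\kappa\gamma\,\partial_\gamma Q+Q\sum_\ell\Big[&(-1)^{\ell-1}\kappa'\gamma\big(2D_\ell U_\ell^2+\tfrac23D_\ell^3\big)\\&-2(a-b)t_\ell U_\ell D_\ell(U_\ell^2+D_\ell^2-c_\ell^2)+b(c_\ell+U_\ell)\Big].\end{aligned}$$
The $U_\ell$ integrals are Gaussian, with second moment $-1/(4t_\ell D_\ell)$ and fourth moment $3/(4t_\ell D_\ell)^2$. Let $Z$ be $\lambda^2$ times the Gaussian average of the last display. It is a Laurent polynomial in $D=\lambda D_1$ and $D_2$, with coefficients continuous up to $\lambda=0$. For every $\lambda\ge0$, the main term of $G$ is therefore a nonzero constant times
$$\iint Z(D,D_2)\,(DD_2)^{-3/2}\exp\big(\tfrac23D^3-2\sigma_1D+\tfrac23t_2D_2^3-2\sigma_2D_2\big)\,dD\,dD_2,\tag{4.4}$$
taken over vertical lines in the right half plane.

We check that $Z\ne0$. The coefficient of $D^5$ is $-\frac23\kappa'$. If $\kappa'=0$, then, using $c_1+c_2=\omega(t_1-t_2)$, the coefficients of $D^2$ and $D^{-1}$ are
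$$-\frac y{2t_2}(\alpha'-2t_2\beta')\qquad\text{and}\qquad\frac y{8t_2}(3\alpha'-2t_1\beta').$$
Since $t_1\ne3t_2$, both vanish only if $\alpha'=\beta'=0$. Together with $\kappa'=0$ this forces $\kappa=0$, which was excluded.

Let $Z_*$ be the homogeneous part of $Z$ of highest degree $j$. Choose $\mu\in[2,3]$ with $Z_*(\mu,1)\ne0$. Take the lines in (4.4) through the saddle point $(D,D_2)=(\mu\rho,\rho)$. The exponential has Gaussian decay of width $\rho^{-1/2}$ on them. By dominated convergence, (4.4) is asymptotic to a nonzero multiple of $\rho^{j-4}\exp(-\frac43(\mu^3+t_2)\rho^3)$. This dominates (4.3), so $G\ne0$. ∎
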